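# Non-decaying Friedel Oscillations in the Quarter-Filled Kondo Lattice Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional spin-1/2 Kondo lattice model is studied at quarter filling in the weak coupling region. We prove, uniformly in the system size, that the charge gap is of order $|J|$ and that the localized spins have long range dimer order. An arbitrarily weak local perturbation induces Friedel oscillations of period two which do not decay with distance. The paramagnetic region therefore contains a phase which is not a Tomonaga-Luttinger liquid.

---

The decay of a Friedel oscillation identifies the state that surrounds an impurity. In a metal the decay follows a power law, and the period measures the Fermi surface. An oscillation which survives at infinite distance signals instead that translation symmetry is spontaneously broken.

Shibata, Ueda, Nishino and Ishii applied this test to the one-dimensional Kondo lattice model [1]. Their density matrix renormalization group (DMRG) results for 60 sites showed the oscillations of a Tomonaga-Luttinger liquid,
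$$\delta\rho(x)\sim C_1\cos(2k_Fx)\,x^{-(1+K_\rho)/2}+C_2\cos(4k_Fx)\,x^{-2K_\rho},\tag{1}$$
with the large Fermi momentum $k_F=\pi(1+n_c)/2$. They extended this picture to the paramagnetic region away from half filling as a whole, but could not reach couplings $J<t$. Yamanaka, Oshikawa and Affleck later constructed a low-lying state at this value of $2k_F$ [2]. Their argument does not distinguish a liquid from a state with broken translation symmetry. Further DMRG work supports the large Fermi surface at intermediate coupling [3].

At quarter filling, $n_c=1/2$, the large and the small Fermi surface give the same $2k_F=\pm\pi/2$, and the question is whether Eq. (1) holds at all. Two opposite answers have been given. Xavier, Pereira, Miranda and Affleck found a dimerized insulator by DMRG [4], as did later calculations [5,6]. Hotta and Shibata attributed the dimerization to the open boundaries and saw no evidence against a Luttinger liquid [7]. An $\uparrow\uparrow\downarrow\downarrow$ insulator is also obtained for classical spins [8] and in the semiclassical field theory of Tsvelik and Yevtushenko [9]. To our knowledge neither answer has been proved for the quantum model.

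A decision requires control of arbitrarily long chains. Estimates of the energy per site do not suffice, since a very small density of domain walls would destroy both the order and the gap. In this paper we show that a single defect can be located, anywhere in the chain, by a measurement which costs much less energy than is gained by removing the defect. This proves the answer of Ref. [4] at weak coupling. A Mott gap has recently been established for the half-filled Hubbard model at large repulsion [10]. The present problem differs in that the gap arises at weak coupling, from a broken symmetry.

We consider a ring of $L$ sites with $t=1$,
$$H=-\sum_{x\sigma}(c^\dagger_{x\sigma}c_{x+1\sigma}+\text{H.c.})+J\sum_x\mathbf S_x\cdot\mathbf s_x .\tag{2}$$
Here $\mathbf S_x$ is a spin 1/2 and $\mathbf s_x=\frac12c_x^\dagger\boldsymbol\sigma c_x$. Let $E(N)$ be the lowest energy with $N$ electrons. For an interval $A$ put
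$$O_A=\frac4{|A|}\sum_{x\in A}(-1)^x\,\mathbf S_x\cdot\mathbf S_{x+1},\qquad \mathbf M_A=\frac1{|A|}\sum_{x\in A}\mathbf S_x .$$

**Theorem.** (i) *There are constants $c,C,J_0>0$ such that, for $0<|J|<J_0$, even $L\ge C/|J|$ and all $N$,*
$$E(N)-E(L/2)+\sqrt2\,(N-L/2)\ge c|J|\,|N-L/2| .\tag{3}$$
*The charge gap $E(L/2+1)+E(L/2-1)-2E(L/2)$ lies between $2c|J|$ and $C|J|$.*

*For every $\eta>0$ there is a $K$ such that the following holds for all sufficiently small $J\neq0$, with a length $\ell\simeq K/|J|$. Let $L\ge30\ell$ be even, let $N=L/2$, and let $A,A'$ be any two intervals of $\ell$ sites.*

(ii) *Every ground state has $|\langle O_AO_{A'}\rangle-1|\le\eta$ and $\langle\mathbf M_A^2\rangle\le\eta$.*

(iii) *If $0<g\le|J|/K$ and $L\ge K|J|/g$, every ground state of $H-gO_A$ has $|\langle O_{A'}\rangle-1|\le\eta$.*

In (iii) the perturbation is confined to $A$ and may be arbitrarily weak, while $A'$ may be arbitrarily far away. Thus $\langle\mathbf S_x\cdot\mathbf S_{x+1}\rangle$ oscillates at $4k_F=\pi$ with a mean amplitude close to $1/4$ throughout the ring.

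The sign of $J$ plays no role, and we write $J>0$. Set $\lambda=\ln(1/J)$ and $R=\lceil\lambda^{40}\rceil$. Let $b$ be the multiple of 4 nearest to $\lambda^6$, and $\ell$ the multiple of $b$ nearest to $K/J$. All estimates hold when $K$ is large and $J$ is then taken small. Constants $c,C$ do not depend on $J,K,L$ or the state. The letter $\varepsilon$ denotes any bound, uniform in $L$ and the state, with $\lim_{K\to\infty}\limsup_{J\to0}\varepsilon=0$. For example, $1/\ell$ and $J^2\ell/\lambda$ are at most $\varepsilon J$. The Hilbert-Schmidt norm is $\|\cdot\|_2$.

We use $\mathcal H=H-\mu N$ with $\mu=-\sqrt2+\nu$ and $|\nu|\le1/\ell$. Its lowest eigenvalue is $G_L$, and $e_0$ is the bulk value per site at $J=0$. All states are taken to commute with fermion parity.

Label the sites periodically by the integers, and define a height by $\phi_0=0$ and $\phi_y-\phi_{y-1}=n_y-\frac12$. Its average over an interval $A$ is $\bar\phi_A$. A *window* is an interval of between $\ell$ and $2\ell$ sites. For a real number $\theta$ and adjacent windows $A,B$ define
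$$\Theta_{AB}=\min\Big\{1,\ \min_{\varphi\in\theta+\mathbb Z/2}\big(|\bar\phi_A-\varphi|+|\bar\phi_B-\varphi|\big)\Big\},\qquad U_A=\cos2\pi(\bar\phi_A-\theta).$$
Both depend only on the occupations in $A\cup B$. The following local estimate says that at low energy the height is flat, quantized, and locked to the dimer pattern.

**Proposition.** *There is a $\theta=\theta(J,K,\mu)$ with the following property. Let $L\ge30\ell$ be even or odd, and let $s=\pm1$. For any state put*
$$\delta=\langle\mathcal H\rangle-\min(G_L,\ G_{L+s}-se_0).$$
*Then, for all adjacent windows,*
$$\langle\Theta_{AB}\rangle+\langle(O_A-U_A)^2\rangle+\langle\mathbf M_A^2\rangle\le C\sqrt{\delta/J+\varepsilon}.\tag{4}$$

We first show how this estimate extends to all distances.

**Lemma 1.** *Let $A,A'$ be windows of $\ell$ sites, separated by at least $\ell$ sites, whose left ends are at most $L$ apart. Let $\mathcal B$ be the event that the closed interval between $\bar\phi_A$ and $\bar\phi_{A'}$ meets $\theta+\frac14+\mathbb Z/2$. Then $\mathrm{Prob}(\mathcal B)\le C\sqrt{\delta/J+\varepsilon}$.*

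*Proof.* Divide the sites from $A$ to $A'$ into windows. Collect these into consecutive groups of $2^k$ windows, so that $A$ and $A'$ are groups by themselves and each $k$ occurs at most three times. For this, use the sizes $1,2,4,\dots$ from both ends as long as possible, and then the binary expansion of what remains.

Fix a configuration $n$ of occupations. A *reading* of a group is its mean height plus an independent centered Gaussian noise of standard deviation $10^{-3}2^{-k/4}$. Read all groups. Let $\varphi_*$ be the point of $\theta+\frac14+\mathbb Z/2$ nearest to the interval between the readings of $A$ and $A'$, taking the smallest if there are several. Let $\varphi$ be the point of that interval nearest to $\varphi_*$. Some adjacent pair of groups has readings which enclose $\varphi$. Take the first such pair, and call its members low and high.

Now halve the member with more windows and read both halves. Suppose it is the low member; the other case is symmetric.

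- If the half next to the high member has the smaller reading, or a reading at most $\varphi$, it becomes the new low member.
- Otherwise the far half becomes low and the near half becomes high.

Repeat until both members are single windows.

At most seven readings are taken for each $k$. The sum $\Xi$ of the absolute values of all noises therefore has mean below $0.05$. By induction, the low member has mean height at most $\varphi+\Xi$ and the high member at least $\varphi-\Xi$. On $\mathcal B$ we also have $|\varphi-\varphi_*|\le\Xi$. The final pair then has $\Theta\ge\frac14-2\Xi$, whose mean exceeds $\frac18$.

Let $P(i|n)$ be the probability that the final pair is $i$. It is unchanged by a common integer shift of the heights. Perform the measurement with diagonal Kraus operators $\sqrt{P(i|n)}$. This affects only the hopping matrix elements, which are multiplied by $\sum_i\sqrt{P(i|n)P(i|n')}$. This factor is at least $1-\frac12\mathrm{KL}$, where $\mathrm{KL}$ is the relative entropy of the two complete sequences of readings.

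Up to a common integer, a hop across $(y,y+1)$ changes only the heights at $y$ modulo $L$, and changes them by one. A group of $q$ sites sees a shift $1/q$ for $q$ of the bonds, and no shift for the others. The chain rule for relative entropy gives
$$\sum_{n'}\mathrm{KL}(n\|n')\le C\sum_k\frac{2^{k/2}}{2^k\ell}\le\frac C\ell ,$$
where $n'$ runs over the configurations one hop away from $n$. By the Schur test, the measurement raises the mean energy by at most $C/\ell$.

Apply Eq. (4) to each conditional state at the pair found, and average. By concavity, $\frac18\mathrm{Prob}(\mathcal B)\le C\sqrt{\delta/J+\varepsilon}$. ∎

*Proof of the Theorem.* Take $A'=A+L$, so that $\bar\phi_{A'}-\bar\phi_A=N-L/2$. If $N\ne L/2$, the event $\mathcal B$ is certain. For a fixed large $K$, Lemma 1 then gives $\delta\ge cJ$.

Let $L$ be even. The bound just obtained applies to every ground state of the odd ring $L+1$. With $s=-1$ it gives $G_{L+1}-e_0>G_L$. Hence on the even ring, with $s=+1$,
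$$\delta=\langle\mathcal H\rangle-G_L .$$
All ground states of $\mathcal H$ on this ring therefore have $N=L/2$. The choices $\nu=\pm1/\ell$ give Eq. (3).

For the upper bound on the gap, take any $\mu'\in[-2,2]$ inside the gap, and a momentum with $|2\cos k+\mu'|\le C/L$. Then $\|[H-\mu'N,c_{k\uparrow}]\|\le CJ$, because the operators $S^a_x$ commute for each fixed component $a$. Apply $c_{k\uparrow}$ and $c^\dagger_{k\uparrow}$ to a ground state. The squared norms of the two vectors add up to one, so $\mu'$ is within $CJ$ of an edge of the gap. This proves (i).

Next take $\nu=0$, and any state with $\delta\le\varepsilon J$. For separated windows,
$$|U_A-U_{A'}|\le C(\Theta_{AB}+\Theta_{A'B'}+1_{\mathcal B}),\qquad U_A^2\ge1-C\Theta_{AB}.$$
The Proposition and Lemma 1 give
$$\langle(O_A-O_{A'})^2\rangle\le\varepsilon,\qquad|\langle O_A^2\rangle-1|\le\varepsilon .\tag{5}$$
Nearby windows are compared through a third, distant one. Together with Eq. (4), this proves (ii).

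For (iii) we use the trial state of Ref. [11]. Let $\psi$ be a ground state of $H$ with definite momentum, and let $\bar O$ be the average of $O_A$ over all translates of $A$. The normalized vector along $(1+\bar O)\psi$ has excitation energy at most $\|[\bar O,[H,\bar O]]\|\le CJ/L$. By translation symmetry and (ii), its value of $\langle O_A\rangle$ is
$$2\langle\bar O^2\rangle_\psi/(1+\langle\bar O^2\rangle_\psi)\ge1-\varepsilon .$$
A ground state of $H-gO_A$ thus has $\langle O_A\rangle\ge1-\varepsilon-CJ/(gL)$. It also has $\delta\le6g$, so Eq. (5) applies and gives (iii). ∎

Now we proceed to the Proposition. We shall replace the neighborhood of $A\cup B$ by an ideal piece of chain and compute the energy gained. An abrupt cut would cost an energy of order one, so we use a smooth localization in a doubled Fock space (cf. Ref. [12]).

**Lemma 2.** *Take two chains or rings in a product state. In each, mark an interval which consists of an interior and, on either side, a ramp of $\ell$ sites. The interiors may differ in length. Suppose that the on-site terms of the two Hamiltonians agree on the ramps. Then the electrons of the interiors can be exchanged with a change of at most $C/\ell$ in the total energy. The state of each interior and each exterior is preserved, together with its correlations with the localized spins.*

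*Proof.* On the ramps replace the two modes $(c_x,\tilde c_x)$ by
$$(c_x\cos\vartheta_x+\tilde c_x\sin\vartheta_x,\ \ \tilde c_x\cos\vartheta_x-c_x\sin\vartheta_x).$$
Here $\vartheta_x$ rises linearly from $0$ at the outer end to $\pi/2$ at the inner end. Relabel the interiors by the same formula with $\vartheta=\pi/2$. The sum of the on-site terms is invariant. The sum of the two hopping energies on a ramp bond is multiplied by $\cos(\vartheta_{x+1}-\vartheta_x)=1-O(\ell^{-2})$. ∎

We next separate the quantum fluctuations of the spins by a Schrieffer-Wolff transformation [13]. Let $I$ be an interval of at most $12\ell$ sites, divided into blocks of at most $b$ sites. Let $\Pi_b$ average a function over the sites which lie in the same block and are congruent modulo 4. Given vectors $\mathbf m_x$ on $I$ with $|\mathbf m_x|\le\frac12$, put
$$\mathbf X_x=\mathbf S_x-\mathbf m_x,\qquad W=J\sum_{x\in I}\mathbf X_x\cdot\mathbf s_x,\qquad\mathcal V=\frac1\ell\sum_{x\in I}\langle(\Pi_b\mathbf X)_x^2\rangle .$$
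In $\mathcal H^m=\mathcal H-W$, the spins of $I$ are replaced by the classical field $\mathbf m$.

Let $\mathcal L$ be the commutator with the $J=0$ Hamiltonian, and let $F(\omega)=(1-\omega^2/16)^R$. Define
$$\mathcal A=\frac{1-F(\mathcal L)}{\mathcal L}\,W .$$
The fraction is an odd polynomial in $\mathcal L$. Thus $\mathcal A$ is anti-Hermitian, and is a sum over $x\in I$ of number-conserving terms of range $CR$ and norm at most $JR^C$. With $\xi_k=-2\cos k-\mu$ and $\omega=\xi_{k'}-\xi_k$, define
$$\mathcal R_j(x)=\int_{\xi_k<0<\xi_{k'}}\frac{dk\,dk'}{(2\pi)^2}\cos[(k'-k)x]\,\frac{(1-F(\omega))^j}{\omega},$$
$$\mathcal Q=\sum_{x,y\in I}\Big[\mathcal R_1(x-y)\,\mathbf m_x\cdot\mathbf X_y+\tfrac12\mathcal R_2(x-y)\,\mathbf X_x\cdot\mathbf X_y\Big].$$
Since $(1-F(\omega))/\omega\le C/(|\xi_k|+R^{-1/2})$, the kernels $\mathcal R_1,\mathcal R_2$ have operator norm at most $C\ln R$.

**Lemma 3.** *Let $L\ge20\ell$. For a state $\rho$ put $\delta_0=\langle\mathcal H\rangle_\rho-G_L$ and $\tilde\rho=e^{\mathcal A}\rho e^{-\mathcal A}$. Then*
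$$\Big|J\sum_{x\in I}\langle\mathbf S_x\cdot\mathbf s_x\rangle_\rho\Big|\le C(\delta_0+J^2\ell\lambda),\tag{6}$$
$$\big|\langle\mathcal H\rangle_\rho-\langle\mathcal H^m\rangle_{\tilde\rho}+J^2\langle\mathcal Q\rangle\big|\le C\lambda^{-2}\delta_0+CJ^2\ell\lambda^3\mathcal V+\varepsilon J.\tag{7}$$
*The quantities $\langle\mathcal Q\rangle$ and $\mathcal V$ may be evaluated in either state. The kernels $\mathcal R_j$ have range $CR$.*

*Proof.* Take an auxiliary ring in its Fermi sea. Choose its length $\ell'\in[20\ell,20\ell+8]$ so that all its levels satisfy $|\xi_k|\ge c/\ell$. Apply Lemma 2, with an interior extending $\ell$ sites beyond $I$ on each side. On the marked interval, couple the auxiliary electrons to the same localized spins; initially this term has zero expectation.

Afterwards the auxiliary ring agrees with $\rho$ on the interior. Let $\mathcal T$ be its kinetic energy above the Fermi sea, and $V'$ its Kondo energy. The other ring has energy at least $G_L$, so $\mathcal T\le\delta_0+C/\ell+|V'|$.

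Let $P$ be the negative spectral projector of a one-body operator $h$. Every density matrix $0\le\gamma\le1$ satisfies $\mathrm{Tr}\,h(\gamma-P)\ge\mathrm{Tr}\,|h|(\gamma-P)^2$, because $\gamma^2\le\gamma$ [14]. For a fixed component $a$ the $X_x^a$ commute. They act as a classical potential, whose expectation vanishes in the Fermi sea. The Schwarz inequality therefore gives
$$|\langle F(\mathcal L)W\rangle|^2\le CJ^2\mathcal T\sum_q\chi(q)\langle|\hat{\mathbf X}_q|^2\rangle,\qquad\chi(q)=\frac1{\ell'}\sum_k\frac{F(\xi_{k+q}-\xi_k)^2}{|\xi_k|+|\xi_{k+q}|},\tag{8}$$
where the hat denotes the unitary Fourier transform. Always $\chi\le C\lambda$. The same inequality with $F=1$ and $\mathbf S$ in place of $\mathbf X$ gives $V'^2\le CJ^2\ell\lambda\mathcal T$. Hence
$$\mathcal T\le C(\delta_0+J^2\ell\lambda),$$
and Eq. (6) follows in the same way.

Suppose that $q$ is farther than $\lambda^{-8}$ from $0$ and $\pm\pi/2$. The denominator of $\chi$ is then at least $c\lambda^{-8}$. Since $\xi_{k+q}-\xi_k=4\sin(q/2)\sin(k+q/2)$, the average of $F^2$ is at most $C\lambda^8R^{-1/2}$. So $\chi(q)\le C\lambda^{-4}$.

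A function $u$ built from the remaining momenta satisfies $\|(1-\Pi_b)u\|\le Cb\lambda^{-8}\|u\|$, by the Poincaré inequality in each block. These momenta thus carry a weight at most $C\ell(\mathcal V+\lambda^{-4})$ in Eq. (8). Therefore
$$|\langle F(\mathcal L)W\rangle|\le\lambda^{-2}\mathcal T+CJ^2\ell(\lambda^3\mathcal V+\lambda^{-1}).\tag{9}$$

Let $V^m$ be the part of $\mathcal H^m$ proportional to $J$. Taylor's formula gives, in operator norm,
$$e^{-\mathcal A}\mathcal H^me^{\mathcal A}=\mathcal H-F(\mathcal L)W+\big[V^m+\tfrac12(1-F(\mathcal L))W,\ \mathcal A\big]+O(\ell J^3R^C).$$
The commutator is a sum of local spin operators times fermion monomials of degree at most four. Normal order these with respect to the Fermi sea.

The fully contracted terms are diagonal in the spin components. They equal $J^2\mathcal Q$, up to end and finite-size corrections $O(J^2R^C)$. The $\mathcal R_j$ are expectations of commutators of operators of range $CR$, so they have that range as well.

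Every other term has a particle or hole annihilator on the right, or a creator on the left. The mean number of particles and holes is at most $C\ell\mathcal T$. These terms therefore contribute at most $J^2R^C\ell\sqrt{\mathcal T}\le\lambda^{-2}\mathcal T+\varepsilon J$. With Eq. (9), this proves Eq. (7).

Finally, conjugation by $e^{\mathcal A}$ changes $\langle\mathcal Q\rangle$ and $\ell\mathcal V$ by at most $\ell JR^C$, which is negligible in Eq. (7). ∎

We turn to electrons in a classical field. A *cell* is a set $\{4j,\dots,4j+3\}$. The *collinear cell* $(\tau,\mathbf n)$, with $\tau=\pm1$ and $|\mathbf n|=1$, carries the field $\frac12(\mathbf n,\tau\mathbf n,-\mathbf n,-\tau\mathbf n)$. Let $I_0\supset A\cup B$ be an interval of $5\ell$ sites made of cells. Let $I_r$ be its enlargement by $r\ell$ sites on each side. Divide $I_3$ into blocks of $b$ sites.

Consider a field on $I_3$ with $|\mathbf m_x|\le\frac12$ and $\Pi_b\mathbf m=\mathbf m$. Let $h$ be the one-body Hamiltonian of the open chain $I_4$, including $-\mu$ and the potential $v_x=\frac J2\mathbf m_x\cdot\boldsymbol\sigma$, which vanishes outside $I_3$. Let $\mathcal E(\mathbf m)$ be the sum of its negative eigenvalues.

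**Lemma 4.** *There are an interval $Y$ with $I_1\subset Y\subset I_2$, a number $\mathcal D\ge0$, and $s'\in\{0,s\}$ with the following properties.*

(a) *The field on $Y$ can be replaced by vectors of length $\frac12$ on $|Y|+s'$ sites, so that the new field $\mathbf m'$ satisfies*
$$\mathcal E(\mathbf m)-\mathcal E(\mathbf m')+s'e_0\ge c\mathcal D-\varepsilon J .$$

(b) $\sum_{x\in Y}(\frac12-|\mathbf m_x|)\le C\mathcal D/(\lambda J^2)$.

(c) *If $\mathcal D\le cJ$, there is a field $\mathbf m^*$ on $I_1$ made of collinear cells $(\tau,\mathbf n_j)$, with a single $\tau$, such that*
$$\sum_j|\mathbf n_{j+1}-\mathbf n_j|^2+J^2\sum_{x\in I_1}|\mathbf m_x-\mathbf m^*_x|^2\le C(\mathcal D+1/\ell).$$

*Proof.* Let $\zeta+\zeta^{-1}=-\mu-i\kappa$ with $|\zeta|<1$. The identity $|E|=\frac2\pi\int_0^\infty\ln|1+iE/\kappa|\,d\kappa$ gives, for a chain of $n$ sites,
$$\mathcal E-ne_0=-\frac1\pi\int_0^\infty\ln\big|\zeta^{2n}\det(h-i\kappa)\big|\,d\kappa .\tag{10}$$
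We split the integral at $\Lambda=J^{9/10}$ and begin with $\kappa<\Lambda$.

Write a $2\times2$ matrix solution of $(h-i\kappa)\psi=0$ as $\psi_x=\alpha_x+\beta_x$ and $\psi_{x-1}=\zeta_0\alpha_x+\bar\zeta_0\beta_x$, where $\zeta_0=e^{i\pi/4}$. The $4\times2$ frame $\Psi=\binom\alpha\beta$ is propagated by
$$T_x=D\left[1+\frac i{\sqrt2}(v_x-\nu-i\kappa)\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right],\qquad D=\begin{pmatrix}\bar\zeta_0&0\\0&\zeta_0\end{pmatrix}.$$
At any cut of the chain, $\det(h-i\kappa)=\det(\Psi_R^\dagger\Psi_L)$. Here $\Psi_L$ is propagated by the $T_x$ from the left boundary values $\psi=0,1$, and $\Psi_R$ by the $T_x^\dagger$ from $\binom11$ at the right end. Put $|\Psi|=(\det\Psi^\dagger\Psi)^{1/2}$, and let $\Pi$ project onto the range of $\Psi$. The overlap
$$o(\Psi,\Psi')=\frac{|\det\Psi^\dagger\Psi'|}{|\Psi|\,|\Psi'|}$$
is at most one.

For the cell $j$, with fields $\mathbf m_0,\dots,\mathbf m_3$, let $\mathbf a_0=\mathbf m_0-\mathbf m_2$ and $\mathbf a_1=\mathbf m_1-\mathbf m_3$. Let $\tilde\kappa=2\sqrt2\kappa$ and $\Omega=(\tilde\kappa^2+J^2/4)^{1/2}$. The product of the four matrices of the cell is
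$$-\Big[1+\Gamma_j+i\,\mathrm{diag}(Z_j,-Z_j)+O(\Omega^2)\Big],\qquad\Gamma_j=\begin{pmatrix}\tilde\kappa&\Phi_j\\\Phi_j^\dagger&-\tilde\kappa\end{pmatrix},\tag{11}$$
where $\Phi_j=\frac{iJ}{2\sqrt2}(\mathbf a_0+i\mathbf a_1)\cdot\boldsymbol\sigma$, and $Z_j=\frac1{\sqrt2}\sum_{x\in\text{cell}}(v_x-\nu)$ is Hermitian. Across the cell, in either direction, $\ln|\Psi|$ therefore grows by $2\Omega-l_j+O(\Omega^2)$, with the *loss*
$$l_j=2\Omega-\mathrm{Tr}\,\Pi\Gamma_j .$$

Put $p_j=2-\mathbf a_0^2-\mathbf a_1^2\ge0$ and $w_j=|\mathbf a_0\times\mathbf a_1|$. The positive eigenvalues of $\Gamma_j$ are $[\Omega^2+\frac{J^2}4(-\frac12p_j\pm w_j)]^{1/2}$. Let $\Pi_j^+$ be their projector. Concavity of the square root and the identity $\mathrm{Tr}\,\Gamma_j(\Pi_j^+-\Pi)=\mathrm{Tr}\,|\Gamma_j|(\Pi-\Pi_j^+)^2$ give
$$l_j\ge c\,\frac{J^2p_j}\Omega+c\,\frac{J^4w_j^2}{\Omega^3}+\tilde\kappa\,\|\Pi-\Pi_j^+\|_2^2 .\tag{12}$$
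The parallelogram law shows that the squared distance from the cell to the nearest collinear cell is at most $C(p_j+w_j^2)$. The same bound holds for the squared distance from $\Pi_j^+$ to the projector $\Pi(\tau,\mathbf n)$ of that collinear cell. Also $\|Z_j\|\le C(J\sqrt{p_j}+1/\ell)$.

Evaluate $l_j$ with the incoming $\Psi_L$ up to the right end of $I_1$, and with the incoming $\Psi_R$ beyond it. By Eq. (12),
$$d_j\equiv\int_0^\Lambda l_j\,d\kappa\ge cJ^2(\lambda p_j+w_j^2).\tag{13}$$
Call a cell good if $d_j\le J^2/\sqrt K$. In each of the two components of $I_2\setminus I_1$, choose a good cell as the end cell of $Y$. If a component has none, include all of it in $Y$. Put $\mathcal D=\sum_{j\subset Y}d_j$. Then (b) follows from Eq. (13).

For (c), choose $\kappa\in[J,2J]$ with $\sum_{j\subset Y}l_j\le\mathcal D/J$. Let $\Pi_j$ be the projector of the frame entering the cell $j\subset I_1$. Equations (11) and (12) give
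$$\sum_j\big(\|\Pi_j-\Pi_j^+\|^2+p_j+w_j^2\big)\le C\mathcal D/J^2,\qquad\sum_j\|\Pi_{j+1}-\Pi_j\|^2\le C(\mathcal D+1/\ell).$$
The second bound holds because $\Gamma_j$ commutes with $\Pi_j^+$. The projectors $\Pi(\pm,\mathbf n)$ form two round spheres, whose radius and separation are of order one. By the one-dimensional Sobolev inequality, the squared distance from $\Pi_j$ to their union is at most $C(\mathcal D/J+1/K)$ for every $j$. When this is small, the nearest point stays on one sphere and is a Lipschitz function of $\Pi_j$. It defines $(\tau,\mathbf n_j)$ and proves (c).

To prove (a), let $(\tau_L,\mathbf n_L)$ and $(\tau_R,\mathbf n_R)$ be the collinear cells nearest to the end cells of $Y$. We first construct an intermediate field $\mathbf m''$. Fill $Y$ with copies of $(\tau_L,\mathbf n_L)$. If $\tau_L\ne\tau_R$, change the length by $s$: either append one site, or remove one cell and append three sites. The extra sites carry any vectors of length $\frac12$.

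Each extra site has $T_x=D+O(\Omega)$. Conjugation by $D$ multiplies $\Phi$ by $-i$, and so reverses $\tau$. We can therefore rotate the whole field to the right of $Y$ rigidly, so that its collinear projector matches the one arriving from the left.

Let $T$ be the matrix (11) of the repeated cell, for which $Z=-2\sqrt2\nu$ is a number. Its first-order part has the double eigenvalues $\pm[(\tilde\kappa+iZ)^2+J^2/4]^{1/2}$, with bounded spectral projectors. Thus the expanding planes of $T$ and $T^\dagger$ lie within $C(1/K+\Omega)$ of $\Pi(\tau_L,\mathbf n_L)$. The logarithm of the absolute determinant on either plane is $2\Omega+O(\Omega^2+\nu^2J^2/\Omega^3)$.

Let $\Psi_*$ span the expanding plane of $T^\dagger$, and let $\Psi_L,\Psi_R$ now be the frames arriving at the ends of $Y$. Pairing with $\Psi_*$ bounds the growth of $\Psi_L$ from below. Hence
$$\ln|\det(h''-i\kappa)|\ge\ln|\Psi_L||\Psi_R|+\tfrac12|Y|\Omega+\ln o_L+\ln o_R-C\big[\ell(\Omega^2+\nu^2J^2/\Omega^3)+\Omega\big].$$
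Here $o_L=o(\Psi_*,\Psi_L)$, and $o_R$ is the overlap at the right end of the new region. For the old field, $o\le1$ gives
$$\ln|\det(h-i\kappa)|\le\ln|\Psi_L||\Psi_R|+\tfrac12|Y|\Omega-\sum_{j\subset Y}l_j+C\ell\Omega^2 .$$
The error terms integrate to at most $\varepsilon J$, as does the change of the factor $\zeta^{2n}$ in Eq. (10).

It remains to bound the overlaps. Each $T_x$ increases $\alpha^\dagger\alpha-\beta^\dagger\beta$ by $\sqrt2\kappa\,\psi_x^\dagger\psi_x$. The same holds for $T_x^\dagger$, with $\alpha-\beta$ (taken after the rotation $D^\dagger$) in place of $\psi_x$. So $r=\beta\alpha^{-1}$ is a contraction for all the frames involved. Over the last $1/\Omega$ sites, norms change only by a bounded factor. Summing the increase over these sites gives
$$1-\|r\|\ge c\min(1,\kappa/J)$$
for $\Psi_L$ and $\Psi_R$. For $\kappa\ge J$, Eq. (11) shows that one cell changes $\|r\|$ to at most $(1-c\kappa)\|r\|+C(J+\kappa^2)$. Hence $\|r\|\le C(J/\kappa+\kappa)$ for all the frames. Since
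$$o=\frac{|\det(1+r^\dagger r')|}{[\det(1+r^\dagger r)\det(1+r'^\dagger r')]^{1/2}},$$
we obtain
$$-\ln o_{L,R}\le\begin{cases}C\ln(2J/\kappa),&\kappa\le J,\\ C(J^2/\kappa^2+\kappa^2),&\kappa\ge J.\end{cases}\tag{14}$$
Each junction therefore costs at most $CJ$ in Eq. (10). If its side had no good cell, then $\mathcal D\ge c\sqrt K J$, and this cost is a small fraction of $\mathcal D$.

If the end cell is good, the cost is at most $\varepsilon J$. To see this, restrict $\kappa/J$ to a compact subset of $(0,\infty)$, and let $J\to0$ and then $K\to\infty$. By Eqs. (12) and (13), the frame entering the good cell approaches the collinear projector in measure. The frame carried through the new region comes within $O(e^{-cK})$ of the expanding plane of $T$, since $o_L$ is bounded below by Eq. (14). So the overlap tends to one in measure, and Eq. (14) justifies dominated convergence. Altogether, the range $\kappa<\Lambda$ contributes at least $\mathcal D/(2\pi)-\varepsilon J$ to $\mathcal E(\mathbf m)-\mathcal E(\mathbf m'')+s'e_0$.

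For $\kappa>\Lambda$ we expand the determinant in $v$. The zeroth order of Eq. (10) is independent of $n$ up to exponentially small terms, and the first order vanishes. The free resolvent $G_0$ obeys $\|G_0v\|\le J/\kappa$ and $\|G_0v\|_2^2\le CJ^2\ell/\kappa$. The terms beyond second order therefore integrate to $O(J^3\ell/\Lambda)$. Up to exponentially small end effects, the second order is $-J^2\sum\mathcal K(x-y)\,\mathbf m_x\cdot\mathbf m_y$, with
$$\mathcal K(x)=-\frac1{4\pi}\int_\Lambda^\infty\mathrm{Re}\,\frac{\zeta^{2|x|}}{(\zeta^{-1}-\zeta)^2}\,d\kappa=\frac{\cos(\pi x/2)}{8\sqrt2\pi|x|}\,e^{-\sqrt2\Lambda|x|}+\mathcal K'(x).$$
The first term is omitted at $x=0$. From $\zeta^2=i\exp[-\sqrt2\kappa+O(\kappa^2+|\nu|)]$ and $|\zeta|\le(1+c\kappa)^{-1}$ we get
$$|\mathcal K'(x)|\le C\big[(1+x^2)^{-1}+|\nu|\big]e^{-c\Lambda|x|}.$$

Pairs with exactly one site in $Y$, pairs on opposite sides of $Y$, and the extra sites contribute $O(J^2/\Lambda)$. The other pairs outside $Y$ are unchanged. Inside $Y$, the collinear field maximizes the first part of $\mathcal K$ term by term.

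In the part $\mathcal K'$, replace the field of each block by the one with unit $\mathbf a_0,\mathbf a_1$ in the same directions. The error is at most $CJ^2(\ell\sum_{j\subset Y}p_j)^{1/2}$. Within a block the odd distances now cancel, and the even distances give the collinear value. Block ends give an error at most $CJ^2\ell/\lambda$. By Eq. (13), the total unfavorable contribution is at most $C(\mathcal DJ^2\ell/\lambda)^{1/2}+\varepsilon J\le\mathcal D/(4\pi)+\varepsilon J$.

Finally we undo the rigid rotation by a uniform twist across the new region. This defines $\mathbf m'$. As a trial state we use the twisted ground state of $h''$, as in Ref. [15]. The twist angle may be taken as $\vartheta\in[0,2\pi)$ or as $\vartheta-2\pi$. The first-order energy change is proportional to the angle, so it is nonpositive for one choice. The remainder is at most $C/\ell$. This proves (a). ∎

*Proof of the Proposition.* We begin by producing a classical field on $I=I_3$. Independently, with probability $\lambda^{-2}$, measure each spin of $I$ along a uniformly random axis $\mathbf u_x$, with result $\varsigma_x=\pm\frac12$. On average this multiplies $\mathbf S_x$ by $1-\frac23\lambda^{-2}$. It changes the left side of Eq. (4) by $O(\lambda^{-2})$. By Eq. (6), the mean of $\delta$ over the conditional states is at most $2\delta+\varepsilon J$.

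In each conditional state define $\mathbf m=\Pi_b\langle\mathbf S\rangle$. To bound $\mathcal V$ we use the estimator of shadow tomography [16]. Let $\mathbf z_x=(3\lambda^2-2)\varsigma_x\mathbf u_x$ on measured sites and $\mathbf z_x=0$ elsewhere. The single-site measurement maps $\mathbf S_x-\mathbf z_x$ to the zero operator. Averaged over outcomes, these variables are therefore uncorrelated in any initial state, and have second moments at most $C\lambda^2$. The conditional mean is the best estimator, so the mean of $\mathcal V$ is at most $C\lambda^2/b\le C\lambda^{-4}$.

Fix a conditional state $\rho$. We construct a competitor in three steps.

1. Pass to $\tilde\rho$. Apply Lemma 2, with interior $I_2$, to this state and the ground state of the open chain with field $\mathbf m'$.
2. Replace the spins of $Y$ by the product state with expectations $\mathbf m'$.
3. Apply the inverse of the transformation of Lemma 3 for the field $\mathbf m'$.

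The result is a state of the ring of $L+s'$ sites. The open chain is left with the field $\mathbf m$ and an energy $\mathcal E(\mathbf m)+\mathcal X$, where $\mathcal X\ge0$. Its electrons agree with those of $\tilde\rho$ on $I_2$. The competitor has $\mathcal V$ larger by at most $C/b$, if we cut the blocks at the ends of $Y$ and use new blocks of $b$ sites inside.

We must compare the two values of $\mathcal Q$. The terms outside $Y$ agree, and those crossing its ends are $O(R^C)$. Let $\hat{\mathbf m}_x$ be the direction of $\mathbf m_x$, chosen arbitrarily on each class of a block where $\mathbf m_x=0$. Let $f_x=\frac12-\hat{\mathbf m}_x\cdot\mathbf S_x$ be the projector on a flipped spin. Over each block, $\sum\langle f_x\rangle=\sum(\frac12-|\mathbf m_x|)$.

The operator $\mathbf X_x$ equals $(\frac12-|\mathbf m_x|)\hat{\mathbf m}_x$ plus two bounded terms, one with $f_x$ on the right and one with $f_x$ on the left. Different sites commute. By the Schwarz inequality and Lemma 4(b), the part of $\langle\mathcal Q\rangle$ inside $Y$ differs from $\frac14\mathcal R_2(0)|Y|$ by at most
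$$C\ln R\,\sqrt{\ell\,[\mathcal D/(\lambda J^2)+b]}.$$
For the new product state the corresponding value is exactly $\frac14\mathcal R_2(0)(|Y|+s')$. As $(\ln R)^2/\lambda\to0$, the change in $J^2\langle\mathcal Q\rangle$ is at most $\varepsilon(\mathcal D+J)$.

Now apply Eq. (7) to both rings, and use Lemmas 2 and 4(a). The competitor has a nonnegative excitation energy, which absorbs the term $C\lambda^{-2}\delta_0$ in its own copy of Eq. (7). We obtain
$$\mathcal X+c\mathcal D\le2\delta(\rho)+CJ^2\ell\lambda^3\mathcal V+\varepsilon J .$$
Thus $z=(\mathcal X+\mathcal D+1/\ell)/J$ has mean at most $C\delta/J+\varepsilon$, where $\delta$ refers to the original state. It suffices to bound the left side of Eq. (4) in $\rho$ by $C\sqrt z$. The observables are bounded, so we may assume that $z$ is small and use Lemma 4(c).

We first consider the spins. In the product state along the $\hat{\mathbf m}_x$, we have $O_A=\tau+O(\sqrt z)$ and $\mathbf M_A=O(\sqrt z)$ in expectation. Subtract from each term of $O_A$ or $\mathbf M_A$ its value in that state. What remains is a sum of bounded operators with some $f_x$ on the far left or the far right. The mean density of flips in $I_1$ is at most $Cz$, and terms on disjoint sites commute. Hence
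$$\langle(O_A-\tau)^2\rangle+\langle\mathbf M_A^2\rangle\le C\sqrt z .\tag{15}$$

For the electrons, let $h_\tau$ be the one-body Hamiltonian of a ring of $10\ell$ sites with all cells equal to $(\tau,\mathbf e_z)$. Its potential connects $k=\pm\pi/4$ with a matrix element of modulus $J/(4\sqrt2)$. Degenerate perturbation theory gives $|h_\tau|\ge cJ$, with two electrons per cell below the gap. Comparison with the free ring shows that at most $C(E+J)\ell$ levels lie in $[-E,E]$. By periodicity, every column of $(h_\tau-i\kappa)^{-1}$ therefore has squared norm at most $C/(J+|\kappa|)$.

Let $w$ be a Hermitian nearest-neighbor perturbation with $\|w\|_2^2\le cJ$. Then $\|wh_\tau^{-1}\|\le\frac12$, so the gap stays of order $J$. The resolvent identity bounds the change of the Fermi projector:
$$\|P'-P\|_2\le C\int\frac{\|w\|_2\,d\kappa}{(J+|\kappa|)^{3/2}}\le\frac{C\|w\|_2}{\sqrt J}.\tag{16}$$
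The squared overlap of the two Slater states is at least $1-\|P'-P\|_2^2$.

Apply this first to a gauge transformation whose phase changes by $O(1/\ell)$ per site, modulo $2\pi$. In the ground state of $h_\tau$ it gives $|\langle e^{2\pi i\bar\phi_A}\rangle|^2\ge1-C/K$. For an infinitesimal phase it gives $\mathrm{Var}(\bar\phi_A-\bar\phi_B)\le C/K$, for any two windows within a stretch of $5\ell$ sites. The mean of this difference is $O(1/\ell)$ by periodicity.

Define $2\pi\theta$ as the phase of $\langle e^{2\pi i\bar\phi_A}\rangle$ for $\tau=+1$ and $A=[0,\ell)$. Translation by one site reverses $\tau$ and shifts the height by $\frac12$ modulo 1. Let $\Theta^\tau_{AB}$ be defined like $\Theta_{AB}$, but with $\varphi\in\theta+\frac{1-\tau}4+\mathbb Z$. We conclude that $\langle\Theta^\tau_{AB}\rangle\le C/\sqrt K$ in the ground state of $h_\tau$.

Next choose spin rotations on the cells of $I_1$ which take $\mathbf n_j$ to $\mathbf e_z$, with increments at most $C|\mathbf n_{j+1}-\mathbf n_j|$. Continue them around the ring of $10\ell$ sites with increments $O(1/\ell)$. Give this ring the field $\mathbf m$ on $I_1$, and the correspondingly rotated collinear field elsewhere. In the rotated frame its Hamiltonian is $h_\tau+w$, and Lemma 4(c) gives $\|w\|_2^2\le CzJ$.

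Apply Lemma 2, with interior $I_0$, to its ground state and the open chain left over above. The ring receives the electrons of $\tilde\rho$ on $I_0$, and an excitation energy at most $\mathcal X+C/\ell$. By the gap and Eq. (16), its state is within trace distance $C\sqrt z$ of the rotated ground state of $h_\tau$. Spin rotations preserve the occupations, so $\langle\Theta^\tau_{AB}\rangle_{\tilde\rho}\le C\sqrt z$.

Each monomial in $\mathcal A$ shifts $\bar\phi_A$ and $\bar\phi_B$ by $O(R/\ell)$, up to a common integer. Therefore $\|[\mathcal A,\Theta^\tau_{AB}]\|\le JR^C$, and the same bound $C\sqrt z$ holds in $\rho$. Finally, $\Theta_{AB}\le\Theta^\tau_{AB}$ and $|U_A-\tau|\le C\Theta^\tau_{AB}$. Together with Eq. (15) this gives the required bound. Averaging over the conditional states proves Eq. (4). ∎

We have shown that the weakly coupled quarter-filled Kondo chain is a dimerized insulator, and that its Friedel oscillations do not follow Eq. (1) for any $K_\rho>0$. The order is present on a ring, so it is not produced by a boundary. Its amplitude tends to the value $1/4$ of the $\uparrow\uparrow\downarrow\downarrow$ configuration suggested in Ref. [4], where about $0.21$ was found at $J=0.5t$. The density stays at $n_c=1/2$ over a range of chemical potentials of order $|J|$. The Luttinger liquid description of Ref. [1] thus cannot cover the whole paramagnetic region, although the data obtained there at other densities are not contradicted.

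The proof does not give a useful numerical value of $J_0$, and it does not determine whether the spin excitations are gapless. The size of the Fermi surface at generic densities, where the electrons remain metallic, is also outside its scope and requires further study.

---

[1] N. Shibata, K. Ueda, T. Nishino and C. Ishii, Phys. Rev. B **54**, 13495 (1996).

[2] M. Yamanaka, M. Oshikawa and I. Affleck, Phys. Rev. Lett. **79**, 1110 (1997).

[3] I. Khait, P. Azaria, C. Hubig, U. Schollwöck and A. Auerbach, arXiv:1710.04847.

[4] J. C. Xavier, R. G. Pereira, E. Miranda and I. Affleck, Phys. Rev. Lett. **90**, 247204 (2003).

[5] J. C. Xavier and E. Miranda, arXiv:0809.3235.

[6] Y. Huang, D. N. Sheng and C. S. Ting, arXiv:2009.13089.

[7] C. Hotta and N. Shibata, arXiv:cond-mat/0503476; N. Shibata and C. Hotta, arXiv:1106.6202.

[8] S. Minami and H. Kawamura, arXiv:1409.0962.

[9] A. M. Tsvelik and O. M. Yevtushenko, arXiv:1812.11507.

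[10] *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

[11] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988); T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994).

[12] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[13] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).

[14] V. Bach, J.-M. Barbaroux, B. Helffer and H. Siedentop, Commun. Math. Phys. **201**, 445 (1999).

[15] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[16] H.-Y. Huang, R. Kueng and J. Preskill, Nature Phys. **16**, 1050 (2020).
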